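\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Rings which are versal deformation rings of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the ring of Witt vectors of a finite field. We prove that the versal deformation rings of representations of finite groups are exactly those of modules over finite $W$-algebras with cyclotomic generic fibre. No variables are added and no torsion is discarded. The same construction realizes every singularity of every model of an open subset of the affine line. A smoothing of a reduced curve singularity with a rational branch is a versal deformation ring of a finite group if and only if the singularity is seminormal. In contrast, a certain model of the affine plane cannot be realized, even after adding variables.
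\end{abstract}

\maketitle

\section{Introduction}

Suppose $k$ is a finite field of characteristic $p$. Let $W=W(k)$ and $K=W[1/p]$. If $B$ is a finitely generated associative $W$-algebra, each finite dimensional $k\otimes_WB$-module $V$ has a versal deformation ring $R(B,V)$. As usual, versality includes bijectivity on tangent spaces, so this ring is unique up to isomorphism. For a group ring $B=W\Gamma$ we write $R(\Gamma,V)$. We say that a ring \emph{occurs} if it is isomorphic to $R(\Gamma,V)$ for some finite group $\Gamma$ and some $V$. Bleher, Chinburg and de Smit \cite{BCS1} raised the following problem.

\begin{question}\label{q:main}
Which complete local commutative Noetherian $W$-algebras with residue field $k$ occur?
\end{question}

Call a finite dimensional $K$-algebra \emph{cyclotomic} if it is Morita equivalent to a quotient of $KG$ for a finite group $G$. Finite products of matrix algebras over subfields of cyclotomic extensions of $K$ are examples. Our main result says that a group ring imposes no restriction beyond having such a generic fibre.

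\begin{thm}\label{thm:main}
Let $B$ be a finitely presented associative $W$-algebra. Suppose that $B[1/p]$ is either
\begin{enumerate}
\item[(i)] cyclotomic, or
\item[(ii)] obtained from a free algebra $K\langle z_1,\dots,z_d\rangle$ by inverting one element.
\end{enumerate}
Then there are a finite group $\Gamma$ and a homomorphism $\Gamma\to\GL_N(B)$ such that $R(\Gamma,V^N)\cong R(B,V)$ for all finite dimensional $k\otimes_WB$-modules $V$.

In particular, a ring occurs if and only if it is a versal deformation ring of a module over a module-finite $W$-algebra $\Lambda$ for which $\Lambda[1/p]$ is cyclotomic.
\end{thm}

For several classes of rings we obtain explicit answers. Call a ring \emph{algebraic} if it is the completion of a finitely generated commutative $W$-algebra at a $k$-point.

\begin{thm}\label{thm:curves}
Let $R$ be a ring as in Question $\ref{q:main}$.
\begin{enumerate}
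\item[(a)] If $R$ is the completion at a $k$-point of a finitely generated commutative $W$-algebra $S$, and $\mathrm{Spec}\,S[1/p]$ is isomorphic to an open subscheme of $\mathbb{A}^1_K$, then $R$ occurs.
\item[(b)] Suppose $R[1/p]$ is Artinian. Then $R[[t]]$ occurs if and only if $R$ is algebraic and $R[1/p]$ is reduced.
\item[(c)] Suppose $R$ is flat over $W$, and that $R/pR$ is reduced of dimension one and has a branch with residue field $k$. Then $R$ occurs if and only if $R[1/p]$ is regular and $R/pR$ is seminormal.
\end{enumerate}
\end{thm}

In (c), seminormality means that the singularity is geometrically a union of coordinate axes. Thus $W[[x,y]]/(xy-p^n)$ occurs, while the regular ring $W[[x,y]]/(y^2-x^3-p)$ does not. Smoothings of three or more axes give normal domains which occur and are not Gorenstein. By (a), the domain $W+(p,x^2)W[[x]]$ occurs, and it is not Cohen--Macaulay.

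The general criterion in Theorem \ref{thm:main} is not stated in terms of commutative algebra, and we do not obtain one which is. The next result shows that algebraicity and the generic fibre cannot supply one, and that the line in (a) cannot be replaced by the plane.

\begin{thm}\label{thm:plane}
The algebraic ring $R=W+(p,x^2,xy,y^2)W[[x,y]]$ has the same generic fibre as $W[[x,y]]$. The latter ring occurs, but $R[[t_1,\dots,t_m]]$ does not occur for any $m\ge0$.
\end{thm}

Before outlining the proofs we discuss earlier work. In \cite{BCS1,BCS2} the ring $W[[t]]/(p^nt,t^2)$ was realized as a universal deformation ring of a finite group. This answered Flach's question on complete intersections in every characteristic. That this ring occurs is the case $B=W[t]/(p^nt,t^2)$, $V=k$ of Theorem \ref{thm:main}. Our realizations pass to other coefficient rings by the base change theorem \cite[Thm. 2.2]{BCS1}.

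Dorobisz \cite{Do1}, and Eardley and Manoharmayum \cite{EM}, showed that every $R$ is a universal deformation ring of the profinite group $\mathrm{SL}_n(R)$, which is finite only when $R$ is. Lara \cite{La} obtained $W[[t]]/(t^2-pt)$ as a quotient of a universal deformation ring of a finite group when $[k:\F_p]$ is even. Dorobisz \cite{Do2} proved that a universal deformation ring of a finite group has finite \'etale generic fibre. We assert only versality, and his theorem rules out universality whenever the generic fibre has positive dimension.

The sections are arranged as follows. In \S\ref{s:def} we give a criterion for comparing versal deformation rings. In \S\ref{s:comp} we show that systems of congruences modulo powers of $p$ have the deformation theory of finite groups. We use Steinberg groups of finite rings, in the spirit of \cite{Do1,EM}, together with stable $K$-theory. The reduction to finite rings is a differential graded form of a construction of Neeman, Ranicki and Schofield \cite{NRS}. In \S\ref{s:enc} we encode algebras by congruences. In \S\ref{s:wreath} we complete the proof of Theorem \ref{thm:main}, using Schur's spin representations. Theorem \ref{thm:curves} is proved in \S\ref{s:curves}. Theorem \ref{thm:plane} is proved in \S\ref{s:plane}, using Kapranov's idea that moduli of modules carry noncommutative thickenings \cite{Ka}.

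\section{Deformation rings and obstruction classes}\label{s:def}

The letters $A$ and $A'$ denote Artinian local commutative $W$-algebras with residue field $k$. A \emph{small extension} is a surjection $A'\to A$ whose kernel $\epsilon A'$ is isomorphic to $k$. A \emph{lift} of $V$ over $A$ is an $A\otimes_WB$-module $M$, free over $A$, with an isomorphism $k\otimes_AM\cong V$. The ring $R(B,V)$ is the hull \cite{Sch} of the functor of isomorphism classes of lifts. One has $R(\Mat_n(B),V^n)\cong R(B,V)$. If $\dim V=1$, then $R(B,V)$ is the completion of the abelianization of $B$ at the point $V$.

Suppose $\Gamma$ is finite, $n=\dim V$ and $e=\dim\End_{k\Gamma}(V)$. The completed local ring $R^\square$ of the scheme $\Hom(\Gamma,\GL_n)$ at $V$ is smooth over the deformation functor. Therefore
\begin{equation}\label{eq:framed}
R^\square\cong R(\Gamma,V)[[t_1,\dots,t_{n^2-e}]].
\end{equation}
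Since $\Gamma$ has no higher cohomology in characteristic $0$, the generic fibre of this scheme is smooth, of dimension $n^2-\dim\End_\Gamma(\rho)$ at a representation $\rho$.

\begin{lemma}\label{lem:nec}
If $R[[t_1,\dots,t_m]]$ occurs, then $R$ is algebraic and $R[1/p]$ is regular.
\end{lemma}

\begin{proof}
By (\ref{eq:framed}), $R^\square$ is a power series ring over $R$. We may alter its variables modulo the square of the maximal ideal so that they are regular functions on $\Hom(\Gamma,\GL_n)$. Dividing by them shows that $R$ is algebraic. The ring $R^\square[1/p]$ is regular by excellence, and it is faithfully flat over $R[1/p]$.
\end{proof}

All differential graded (dg) algebras will be $W$-algebras in non-negative homological degrees. We put $\overline D=k\Lt_WD$. Derived categories of bimodules are formed using $W$-flat resolutions.

Let $X$ be an object of the derived category of $(D,B)$-bimodules. Suppose that over $B$ it is quasi-isomorphic to a complex $[X_1\to X_0]$ of finitely generated free right modules. Put $\overline X=X\Lt_BV$. A lift $M$ of $V$ over $A$ gives a functor $(X\Lt_BM)\Lt_A-$ from $\overline A$-modules to $\overline D$-modules which sends $k$ to $\overline X$.

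When $A=k[\epsilon]$, let $\tau(M)\in\Ext^1_{\overline D}(\overline X,\overline X)$ be the image of the class of $0\to k\to k[\epsilon]\to k\to0$. For a small extension $A'\to A$, the dg algebra $[\epsilon A'\to A']$ is quasi-isomorphic to $A$. Its quotient $k\oplus k[1]$ is an extension of $k$ by $k[1]$, so it defines a class in $\Ext^2_{\overline A}(k,k)$. Let $\ob(M,A')\in\Ext^2_{\overline D}(\overline X,\overline X)$ be the image of this class.

These are the usual tangent and obstruction classes. Indeed, suppose $D$ is semi-free and acts strictly on $[X_1\to X_0]$. Then $\Ext^*_{\overline D}(\overline X,\overline X)$ is computed by the complex of endomorphisms of $\overline X$ and derivations $D\to\End_k(\overline X)$. Its $1$-cocycles are the first order deformations of the differential and the action. If we lift the matrices of the differential and of the generators from $A$ to $A'$, the errors in their equations form a $2$-cocycle. Using these errors as components of degree one extends $X\otimes_BM$ to a module over $[\epsilon A'\to A']$. Hence the cocycle represents $\pm\ob(M,A')$, and this class vanishes exactly when $X\otimes_BM$ lifts over $A'$.

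\begin{dfn}
The pair $(D,X)$ \emph{controls} $B$ if the following hold for every $V$.
\begin{enumerate}
\item[(a)] The map $\tau$ from deformations of $V$ over $k[\epsilon]$ to $\Ext^1_{\overline D}(\overline X,\overline X)$ is bijective.
\item[(b)] Whenever $\ob(M,A')=0$, the module $M$ lifts over $A'$.
\end{enumerate}
A map $D_1\to D_2$ of dg algebras is a \emph{$2$-epimorphism} if $D_2\Lt_{D_1}D_2\to D_2$ is an isomorphism on $H_i$ for $i\le2$.
\end{dfn}

\begin{lemma}\label{lem:control}
\begin{enumerate}
\item[(i)] If $(W\Gamma,Y)$ controls $B$, where $Y=B^N$ lies in degree $0$, then $R(\Gamma,V^N)\cong R(B,V)$ for all $V$.
\item[(ii)] If $D_1\to D_2$ is a $2$-epimorphism and $X$ is a $(D_2,B)$-bimodule as above, then $(D_2,X)$ controls $B$ if and only if $(D_1,X)$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a lift of $Y\otimes_BM$ over $A'$, condition (b) provides a lift $M'$ of $M$. By (a) we can adjust $M'$ so that $Y\otimes_BM'$ is the given lift. So the map of deformation functors is smooth and bijective on tangent spaces, which proves (i).

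The multiplication map in (ii) is surjective on homology, so its fibre $\mathcal K$ has homology only in degrees $\ge3$. The cone of
$$\mathbf R\Hom_{\overline D_2}(\overline X,\overline X)\to\mathbf R\Hom_{\overline D_1}(\overline X,\overline X)$$
is $\mathbf R\Hom_{\overline D_2}(\overline{\mathcal K}\Lt_{\overline D_2}\overline X,\overline X)$. This has no cohomology in degrees $\le1$, because $\overline X$ lies in degrees $0$ and $1$. Restriction is therefore bijective on $\Ext^1$ and injective on $\Ext^2$. It preserves $\tau$ and $\ob$ by their definition.
\end{proof}

\section{Computing deformation rings from congruences}\label{s:comp}

In this section and the next we make the following assumption.

\begin{hypo}\label{hyp:G}
The group $G$ is finite, and $H_1(G,\F_p)=H_2(G,\F_p)=0$.
\end{hypo}

\begin{dfn}
Consider a finite quiver with arrows of degrees $0$, $1$ and $2$, and with a vertex $*$ at which no arrow ends. A \emph{system} over $G$ is a dg algebra $(D,\partial)$ which is freely generated by these arrows over $WGe_*\times\prod_{v\ne*}We_v$. We require each $v\ne*$ to carry a loop $h_v$ of degree $1$ with $\partial h_v=Q_ve_v$, where the \emph{modulus} $Q_v>1$ is a power of $p$. A \emph{solution} over $B$ is a dg $(D,B)$-bimodule $X$ for which each $X_v=e_vX$ is a complex $[X_{v,1}\to X_{v,0}]$ of finitely generated free $B$-modules, and $X_{*,1}=0$.
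\end{dfn}

\begin{thm}\label{thm:system}
If a system $D$ and a solution $X$ control $B$, then the conclusion of Theorem $\ref{thm:main}$ holds for $B$.
\end{thm}

We first replace $D$ by an ordinary ring.

\begin{lemma}\label{lem:finite}
Under the hypothesis of Theorem $\ref{thm:system}$, $B$ is controlled by a pair $(\Lambda,Z)$ with $\Lambda=\mat CT0{WG}$, where the $W$-algebra $C$ and the bimodule $T$ have finite cardinality. Over $B$, both $e_*Z$ and $(1-e_*)Z$ are quasi-isomorphic to sums of the complexes $X_v$.
\end{lemma}

\begin{proof}
Put $e=1-e_*$ and write $D=\mat{D_1}{\mathcal T}0{WG}$, where $D_1=eDe$ is a path algebra. Give the arrows of degree $0$ weight $1$, and the $h_v$ weight $0$. Give each remaining arrow $g$ a positive weight $\omega(g)$ which is at least the weight of every monomial in $\partial g$. The monomials of weight $\le m$ span a subcomplex $F_mD$ which is finitely generated over $W$ in each degree. The homology groups of $eF_mD$ are finite, since $\partial(h_vc)=Q_vc$ for a cycle $c\in e_vF_mD$.

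Let $n$ be the largest weight of an arrow, and let $\mathcal M=\Mat_{n+1}(D_1)$, with indices $0,\dots,n$. Let $D_1^\dagger\subset\mathcal M$ consist of the matrices with $(i,j)$ entry in $F_{i-j}D_1$. We claim that $\mathcal M\Lt_{D_1^\dagger}\mathcal M\to\mathcal M$ is a quasi-isomorphism.

By the spectral sequence of the bar complex, we may forget the differentials. The $(i,j)$ entry of $D_1^\dagger$ is then the part of weight $i-j$ of $D_1[s]$, where $s$ is central of weight $1$. Take the tensor product of the standard two-term bimodule resolutions of $D_1$ and $W[s]$. Its homogeneous parts form a projective bimodule resolution of $D_1^\dagger$, with generators
$$e_{v,j}\ (j\le n),\quad s_{v,j}\ (j<n),\quad g_j\ (j\le n-\omega(g)),\quad (sg-gs)_j\ (j<n-\omega(g)).$$
Here $j\ge0$ and $g$ runs over the arrows of $D_1$. Now tensor on both sides with $\mathcal M$ and take one matrix entry. For each $v$, the generators $e_{v,j}$ and $s_{v,j}$ give the chain complex of a subdivided interval with coefficients in $D_1e_v\otimes e_vD_1$. Modulo these, the generators $g_j$ and $(sg-gs)_j$ give such a complex with coefficients in $D_1\otimes g\otimes D_1$. Contracting the intervals leaves the standard resolution of $D_1$. This proves the claim.

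Let $\mathcal T^\dagger\subset\mathcal T^{n+1}$ have $i$-th entry $F_i\mathcal T$. Without its differential this is a projective $D_1^\dagger$-module, and $\mathcal M\otimes_{D_1^\dagger}\mathcal T^\dagger=\mathcal T^{n+1}$. Hence
$$D^\dagger=\mat{D_1^\dagger}{\mathcal T^\dagger}0{WG}\longrightarrow\mat{\mathcal M}{\mathcal T^{n+1}}0{WG}$$
is a $2$-epimorphism. The target is Morita equivalent to $D$, so $D^\dagger$ and $X^\dagger=(eX)^{n+1}\oplus X_*$ control $B$.

The action on $X^\dagger$ factors through the truncation $\tau_{\le1}D^\dagger=[E_1\to E_0]$. The truncation map is a $2$-epimorphism, since its cone has homology only in degrees $\ge3$. The kernel of $E_1\to E_0$ is finite, so $[qE_1\to\partial(qE_1)]$ is an acyclic dg ideal for a large power $q$ of $p$. Let $[J\to C_0]$ be the quotient by this ideal. Then $J=eJ$ and $eC_0$ are finite, and $C_0e=eC_0e$.

Define $\Lambda=\mat{C_0}{C_0e}{J}{C_0e}$, where off-diagonal entries are multiplied with each other after applying $\partial$ to $J$. Let $f$ be the lower right idempotent. The bimodule
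$$P=\Lambda f\otimes_{f\Lambda f}f\Lambda=\mat J{C_0e}J{C_0e}$$
is isomorphic to $(f\Lambda)^2$ as a right module. Multiplication defines a dg algebra $D'=[P\to\Lambda]$. Its upper left entry is $[J\to C_0]$, and its other entries are acyclic. Thus its diagonal subalgebra maps quasi-isomorphically to both $D'$ and $[J\to C_0]$. Moreover $P\Lt_\Lambda D'=(fD')^2$ is acyclic, so $\Lambda\to D'$ is a $2$-epimorphism. Transport $X^\dagger$ along these maps and apply Lemma \ref{lem:control}(ii). The ring $\Lambda$ has the stated form because $e_*\Lambda=WG$ and $(1-e_*)\Lambda$ is finite.
\end{proof}

We will use the following known results about a finite ring $C$. Let $\mathbf P$ be the category of finitely generated projective right $C$-modules. For a bifunctor $F:\mathbf P^{\mathrm{op}}\times\mathbf P\to\mathrm{Ab}$ of finite degree, put $F_n=F(C^n,C^n)$ and $F_\infty=\varinjlim F_n$.
\begin{enumerate}
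\item[(K1)] For large $n$, the Steinberg group $\St_n(C)$ is the universal central extension of the elementary group $E_n(C)$, with kernel $K_2(C)$ \cite{Mi,vdK1}. So it is finite, and its integral $H_1$ and $H_2$ vanish.
\item[(K2)] For each $i$, the groups $H_i(E_n(C),F_n)$ stabilize as $n$ grows. See \cite[\S5]{vdK2} and \cite[Cor. B and \S5]{RW}.
\item[(K3)] (Scorichenko \cite{FP,Dj}.) Let $\Psi$ be the homotopy fibre of $B\GL(C)\to B\GL(C)^+$, so that $\pi_1\Psi=\St(C)$. The natural map $H_*(\Psi,F_\infty)\to H_*(\mathbf P,F)$ is an isomorphism.
\item[(K4)] (Pirashvili's lemma; see \cite{FP}.) If $F$ is additive and contravariant, and $F',F''$ are covariant and vanish at $0$, then $\Tor^{\mathbf P}_*(F,F'\Lt_\Z F'')=0$.
\item[(K5)] The Mac Lane homology of $\Z$, which is $H_*(\mathbf P,\Hom)$ for the ring $\Z$, is $\Z,0,0$ in degrees $0,1,2$ \cite[Ch. 13]{Lo}.
\end{enumerate}

\begin{lemma}\label{lem:St}
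Let $\Lambda$ be as in Lemma $\ref{lem:finite}$, and put $\Gamma_1=T^n\rtimes(\St_n(C)\times G)$. For large $n$, the natural map $W\Gamma_1\to\Lambda_n=\mat{\Mat_n(C)}{T^n}0{WG}$ is a composite of $2$-epimorphisms.
\end{lemma}

\begin{proof}
Put $\Gamma_0=\St_n(C)$. By (K1) and the Hochschild--Serre spectral sequence, (K2) also holds for Steinberg groups. The map in (K3) is defined on chains for all bifunctors. So both statements extend to bounded non-negative complexes $F$ whose homology has finite degree. Since $\Psi\to B\St(C)$ is $2$-connected, it follows that $H_i(\Gamma_0,F_n)$ is a quotient of $H_i(\mathbf P,F)$ for $i\le2$ and large $n$.

Let $I(P)=P$ and $I^*(P)=\Hom_C(P,C)$. Their values on $C^n$ are the modules $U$ and $U^*$ of columns and rows. To compute $\Tor^{\mathbf P}(I^*,I)$ we use the Breen--Deligne argument. Resolve the identity functor on finitely generated free abelian groups by sums of functors $P\mapsto\Z[P^m]$. The same formulas resolve every free abelian group, by passage to the limit, and then every abelian group, by simplicial resolution. So they give a projective resolution of $I$. Tensoring it with $I^*$ gives $C\otimes_\Z L$, where $L$ is a complex of free abelian groups independent of $C$. By (K5), $L$ has homology $\Z,0,0$ in degrees $0,1,2$. As $\Z\Gamma_0\to\Mat_n(C)$ is onto, we conclude that $U^*\Lt_{\Gamma_0}U$ is $C$ in degrees $\le2$. Resolving $T$ over $C$ shows that $U^*\Lt_{\Gamma_0}T^n$ is $T$ in degrees $\le2$.

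A functor of one variable which vanishes at $0$ has no homology over $\mathbf P$, since $0$ is both initial and terminal. The homology of the group $T^n$ in degrees $0,1,2$ is $\Z$, $T^n$ and a quotient of $T^n\otimes T^n$. Put $\Gamma'=T^n\rtimes\Gamma_0$. These facts and (K4) give, in degrees $\le2$,
\begin{equation}\label{eq:four}
\begin{aligned}
H_*(\Gamma',\Z)&=\Z,& H_*(\Gamma',U)&=0,\\
H_*(\Gamma',U^*\Lt_\Z U)&=C,\quad& H_*(\Gamma',U^*)&=T[1].
\end{aligned}
\end{equation}

The ring $\Z\Gamma_1$ surjects onto $\Lambda'=\mat{\Mat_n(C)}{T^n}0{\Z G}$. As a left module, $\Lambda'$ is an extension of $\Z G$ by a module which can be resolved by sums of copies of $U$. So this surjection is a $2$-epimorphism provided $\Tor_i^{\Z\Gamma_1}(\Lambda',-)$ vanishes on $U$ and on $\Z G$ for $i=1,2$.

As a right module, $\Lambda'=\Z G\oplus\mathcal P^n$, where $0\to T\to\mathcal P\to U^*\to0$ is exact. By (\ref{eq:four}) and Hypothesis \ref{hyp:G}, the derived tensor products of $\Z G$, $T$, $U^*$ with $U$ are $0$, $0$, $C$ in degrees $\le2$. With $\Z G$ they are $\Z G$, $T$, $T[1]$. It remains to see that the connecting map $T\to T$ is injective. Its cokernel is $\mathcal P\otimes_{\Lambda'}\Z G=0$, and $T$ is finite, so it is.

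Thus $W\Gamma_1\to W\otimes_\Z\Lambda'$ is a $2$-epimorphism. Since $W$ is \'etale over $\Z_p$, the ring $C$ is a direct factor of $W\otimes_\Z C$. The kernel of $W\otimes_\Z\Lambda'\to\Lambda_n$ is generated as a right ideal by the complementary idempotent, so this map is a $2$-epimorphism as well.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:system}.}
Let $\Gamma=\Gamma_1\times\St_5(\F_p)$. The second factor has trivial $H_1$ and $H_2$, so $W\Gamma\to W\Gamma_1$ is a $2$-epimorphism. By the lemmas, $B$ is controlled by a pair $(W\Gamma,Z)$ inflated from $\Gamma_1$.

Choose a map $P\to Z$, surjective on $H_0$, from a finitely generated free $(W\Gamma,B)$-bimodule. Its fibre is a bimodule $Y$ in degree $0$ which is stably free over $B$. After enlarging $P$ we may assume $Y=B^N$. The functors defined by $Y[1]$ and $Z$ are isomorphic modulo perfect complexes of $k\Gamma$-modules. Hence for $i\ge1$ the group $\Ext^i_{k\Gamma}(\overline Y,\overline Y)$ is the Tate cohomology group $\hat H^i(\Gamma,\mathcal E)$, where $\mathcal E=\End_k(\overline Z)$. Up to sign, the classes $\tau$ and $\ob$ for $Y$ are the images of those for $Z$ under
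$$\Ext^i_{k\Gamma}(\overline Z,\overline Z)=H^i(\Gamma,\mathcal E)\longrightarrow\hat H^i(\Gamma,\mathcal E).$$

The Tate complex is the cone of the norm map from $k\Lt_{k\Gamma}\mathcal E$, and the latter lies in cohomological degrees $\le1$. So the displayed map is bijective for $i=2$ and surjective for $i=1$. The norm map is the tensor product of the norm maps of the two factors of $\Gamma$. The second of these is zero, since $\St_5(\F_p)$ acts trivially and has order divisible by $p$. So the displayed map is also injective for $i=1$. Thus $(W\Gamma,Y)$ controls $B$, and Lemma \ref{lem:control}(i) applies. \qed

\section{Encoding algebras by congruences}\label{s:enc}

\begin{thm}\label{thm:enc}
Let $B$ be finitely presented. Suppose either that some homomorphism $WG\to B$ becomes surjective on inverting $p$, or that $G$ is trivial and $B$ satisfies condition $(ii)$ of Theorem $\ref{thm:main}$. Then $B$ is controlled by a system over $G$ and a solution.
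\end{thm}

We build the system in stages. A \emph{witness} for an element $f$ of degree $0$ is an arrow $y$ with $\partial y=f$. If $y$ acts as zero on a solution, so does $f$. To \emph{impose the identity} $c$, where $c$ is a cycle of degree $1$, is to adjoin an arrow with boundary $c$. This just forces $c$ to act as zero.

An arrow $a$ of degree $0$ acts by a pair of maps $(a_0,a_1)$. Whenever we adjoin such an arrow from $v\ne*$ to $v'$, we tacitly impose the identity
$$(Q_vh_{v'}a-Q_{v'}ah_v)/\min(Q_v,Q_{v'}).$$
When $h_v$ and $h_{v'}$ act as $1$, this says that $a_1=qa_0$ if $Q_v=qQ_{v'}$, and that $a_0=qa_1$ if $Q_{v'}=qQ_v$.

Our solutions will have $X_*=B$ and $X_v=[B\xrightarrow{Q_v}B]$, with $h_v$ acting as $1$. We apply the description of $\Ext^*$ in \S\ref{s:def} after resolving $WG$. The higher generators of the resolution act as zero on $X_*$, so they can be ignored. Since $\overline X$ has zero differential, the $1$-coboundaries act on lifts over a small extension by the following moves.
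\begin{enumerate}
\item[(M1)] Change bases in the $X_{v,i}$ by matrices congruent to $1$ modulo $\epsilon$.
\item[(M2)] For an arrow $a:v\to v'$ of degree $0$, choose a linear map $u:\overline X_{v,0}\to\overline X_{v',1}$. To each arrow $y$ of degree $1$, add $\epsilon$ times the sum of all terms obtained from $\partial y$ by replacing one occurrence of $a$ by $u$. We call this \emph{moving} $a$.
\end{enumerate}

\begin{dfn}
A presentation $B=W\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_s)$ is \emph{encodable} if, for every power $Q>1$ of $p$, there are a system, a solution $X$ over $B$ of the above shape, and a vertex $o$ of modulus $Q$ with these properties.
\begin{enumerate}
\item[(a)] There are loops $x_i$ at $o$ acting as $(x_i,x_i)$, and witnesses for the $r_j(x)$ acting as zero.
\item[(b)] For every lift $M$ over $A$ and every small extension $A'\to A$, each lift of the solution $X\otimes_BM$ over $A'$ can be brought by moves to the form $X\otimes_BM'$, where $M'$ lifts $M$.
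\end{enumerate}
\end{dfn}

Such a system controls $B$. Indeed, (b) gives everything except the injectivity of $\tau$. That holds because moves change the action of the $x_i$ on $X_{o,0}$ only by conjugation.

\begin{lemma}\label{lem:base}
The presentation with generators $z_1,\dots,z_d$ and $x_g$ $(g\in G)$, and relations $x_1-1$ and $x_gx_{g'}-x_{gg'}$, is encodable.
\end{lemma}

\begin{proof}
Take vertices $*$ and $o$, loops $z_i$ and $x_g$ at $o$, an arrow $\pi:*\to o$ acting as $1$, and witnesses $\beta_g$ for $x_g\pi-\pi g$. For each relation $r$ we have $r\pi=\partial c_r$, with $c_r$ in the ideal generated by the $\beta_g$. Adjoin a witness $y_r$ for $r$ and impose the identity $y_r\pi-c_r$. Let the $\beta_g$ and $y_r$ act as zero on $X$.

In a lift over $A'$, use (M1) at $o$ to make $\pi_0=h_o=1$. Move the $x_g$ to make $\beta_g=0$. Then $x_g$ acts as $g$, and the identities give $y_r=0$.
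\end{proof}

\begin{lemma}\label{lem:steps}
Let $q>1$ be a power of $p$ and let $g\in W\langle x_1,\dots,x_m\rangle$. An encodable presentation remains encodable after adding
\begin{enumerate}
\item[(A)] a generator $w$ and the relation $qw-g$; or
\item[(B)] the relation $g$, provided $qg\in(r_1,\dots,r_s)$; or
\item[(C)] a generator $w$ and the relation $gw-q$; or
\item[(D)] the relation $x_i$, provided $x_i-px_i^2$ is one of the $r_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend scalars to the new algebra, and let all new witnesses act as zero. Given a lift over $A'$, we first bring its restriction to the old system to the form in (b).

For (D), let $y'$ be the witness for $x_i-px_i^2$. Adjoin a witness $y$ for $x_i$ and impose the identity $(1-px_i)y-y'$. As $1-px_i$ is invertible over $A'$, this forces $y=0$.

In the other cases, start with a system in which $o$ has modulus $qQ$. Adjoin a vertex $l$ of modulus $Q$, which will take over the role of $o$. Adjoin arrows $\pi:o\to l$ and $\iota:l\to o$ acting as $(1,q)$ and $(q,1)$, and loops $x_i'$ at $l$ acting as $(x_i,x_i)$. Adjoin witnesses $\alpha$ and $\beta_i$ with
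$$\partial\alpha=\iota\pi-qe_o,\qquad\partial\beta_i=x_i'\pi-\pi x_i,$$
and impose the identity $Q\alpha-\iota h_l\pi+h_o$. In a lift, use (M1) at $l$ to make $\pi_0=h_l=1$. Move $\iota$ to make $\alpha=0$. The identity then gives $\iota_1=1$. Move the $x_i'$ to make $\beta_i=0$, so that $x_i'$ acts as $x_i$.

In case (A), adjoin a loop $w$ at $l$ acting as $(w,w)$, and a witness for $\iota w\pi-g(x)$. Since $\iota_1=\pi_0=1$, we can make this witness zero by moving $w$.

In case (C), adjoin the same loop $w$ and a vertex $o'$ of modulus $qQ$. Adjoin arrows $\tilde w:o'\to o$ and $\nu:o'\to l$ acting as $(w,w)$ and $(1,q)$, and witnesses for
$$\iota\nu-g(x)\tilde w\quad\text{and}\quad w\nu-\pi\tilde w.$$
In a lift, use (M1) at $o'$ to make $\nu_0=h_{o'}=1$. Make the first witness zero by moving $\nu$, and then the second by moving $w$. Now $\tilde w$ acts as $w$. None of these moves disturbs a witness treated earlier.

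It remains to supply witnesses at $l$ for the relations of the new presentation. Work modulo the ideal generated by the $r_j(x)$ and the boundaries of the witnesses just adjoined. For $f\in W\langle x_1,\dots,x_m\rangle$ we have $\iota f(x')\pi\equiv qf(x)$. This is zero for the old relations, and for the new relation in case (B). In cases (A) and (C) we have respectively
$$\iota(qw-g(x'))\pi\equiv0,\qquad\iota(g(x')w-q)\nu\equiv q(g(x)\tilde w-\iota\nu)\equiv0.$$
So for every relation $f$, read at $l$, there is $\mu\in\{\pi,\nu\}$ with $\iota f\mu=\partial c$, where $c$ lies in the ideal generated by witnesses already made zero. Adjoin a witness $y$ for $f$ and impose the identity $\iota y\mu-c$. Because $\iota_1=\mu_0=1$, this forces $y=0$. Hence all the relations hold over $A'$, and the lift has the required form.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:enc}.}
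Let $B_0$ have an encodable presentation, and let $B_0\to B$ be a homomorphism. Suppose first that it becomes an isomorphism on inverting $p$. By (A) we may adjoin generators of $B$ and so assume that it is surjective. Its kernel is then generated by finitely many torsion elements, and (B) shows that $B$ has an encodable presentation.

The same conclusion holds if $B[1/p]=B_0[1/p]/(c)$ for an idempotent $c$. For large $q$, the element $qc$ comes from some $g\in B_0$ which maps to zero in $B$. Adjoin $w$ with $pqw=g$, and send it to $0\in B$. Then $w-pw^2$ is torsion. Adding the relation $w-pw^2$ by (B), and then $w$ by (D), returns us to the first case.

Taking $B_0=WG$ proves the first case of the theorem. In the second, $B[1/p]=K\langle z_1,\dots,z_d\rangle[g^{-1}]$. After rescaling we may suppose that $z_i\in B$, that $g$ has coefficients in $W$, and that $gw=wg=q$ for some $w\in B$. The presentation $B_0=W\langle z_1,\dots,z_d,w\rangle/(gw-q)$ is encodable by Lemma \ref{lem:base} and (C). Now apply the previous paragraph to $c=1-wg/q$. \qed

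\section{Wreath product examples over small orders}\label{s:wreath}

\begin{thm}\label{thm:seed}
If $B[1/p]$ is cyclotomic, there are a group $G$ satisfying Hypothesis $\ref{hyp:G}$ and a homomorphism $WG\to\Mat_n(B)$ which becomes surjective on inverting $p$.
\end{thm}

Let us first deduce Theorem \ref{thm:main}. Case (ii) follows from Theorems \ref{thm:enc} and \ref{thm:system}. Case (i) follows on applying them to $\Mat_n(B)$. The last assertion holds because module-finite $W$-algebras are finitely presented and $K\Gamma$ is cyclotomic.

\begin{lemma}\label{lem:spin}
For each power $m>1$ of $p$ there are a finite group $H$ and homomorphisms $\sigma_0,\sigma_1:H\to\GL_r(W)$ which are congruent modulo $m$, and which over $K$ are absolutely irreducible and not isomorphic.
\end{lemma}

\begin{proof}
Put $n=2m^2$. Let $L$ be the root lattice $A_{n-1}\otimes W$, with the quadratic form $\phi$ which is $1$ on roots, or with its negative. The simple roots generate the Clifford algebra of $L$. They also generate a finite group $H$ of units, which is a double cover of the symmetric group \cite{Schur}.

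The sublattice $L_0=A_{n-2}\otimes W$ has even rank and unit determinant $n-1$. So $L=L_0\perp Wv$, and the Clifford algebra of $L_0$ is an Azumaya algebra, hence is $\Mat_r(W)$. It contains an even element $\omega$ which anticommutes with $L_0$ and has square $(-1)^{(n-2)/2}(n-1)$. Then $z=\omega v$ is central, and the Clifford algebra of $L$ is $\Mat_r(W[z])$. We may normalize $v$ so that $z^2=\pm\frac12\det L=\pm m^2$. Negating $\phi$ negates $z^2$, so we may assume $z^2=m^2$. The specializations $z=m$ and $z=-m$ give $\sigma_0$ and $\sigma_1$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $G_0$ be a finite group and $\Sigma$ a quotient of $KG_0$. There are a finite group $E$ with an absolutely irreducible representation $\rho$ over $K$, a finite group $G_1\supset G_0\times E$, and a $KG_1$-module $F$ such that
$$\Ind_{G_0\times E}^{G_1}(\Sigma\boxtimes\rho)\cong F\otimes_K\Sigma\quad\text{as $(KG_1,\Sigma)$-bimodules.}$$
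\end{lemma}

\begin{proof}
Let $E=\prod\F_\ell\rtimes\F_\ell^*$, where $\ell$ runs over the primes dividing $\#G_0$. Let $\rho$ be induced from a faithful character $\lambda$ of $E_0=\prod\F_\ell$. It is absolutely irreducible and defined over $\mathbb Q$. Let $G_1$ be the symmetric group on the set $G_0\times E$.

Two elements of $G_0\times E_0$ are conjugate in $G_1$ exactly when they have the same order. So for a character $\psi$ of $G_0$, the character $\Ind(\psi\boxtimes\rho)=\Ind(\psi\boxtimes\lambda)$ is a linear function of the sums
$$\sum_{g^d=1}\psi(g)\sum_{a^d=1}\lambda(a)\qquad(d\ge1).$$
Such a sum is $\psi(1)$ if $d$ is prime to $\#G_0$, and is $0$ otherwise. Hence $\Ind(\psi\boxtimes\rho)=\psi(1)F$ with $F=\Ind(1\boxtimes\rho)$. The two bimodules therefore have the same character on $G_1\times G_0^{\mathrm{op}}$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:seed}.}
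We may assume $\Sigma=B[1/p]\ne0$. Every $\Mat_c(K)$ is a quotient of the group algebra of a symmetric group, so products with symmetric groups let us enlarge the simple factors of a group algebra independently. After replacing $B$ by a matrix algebra, we may thus suppose that $\Sigma$ is a quotient of some $KG_0$.

Let $\Sigma_0$ be the image of $WG_0$. For a large power $q$ of $p$, the inclusion of the order $\Sigma_q=W+q\Sigma_0$ in $\Sigma$ lifts to a homomorphism $\Sigma_q\to B$. Indeed, lift multiples of a basis containing $1$, and rescale to kill the finitely many torsion errors in the multiplication table. It is enough to treat $B=\Sigma_q$.

Use Lemma \ref{lem:ind}, fix a basis of a $G_1$-stable lattice in $F$, and put $\Omega=G_1/(G_0\times E)$. The induced structure gives orthogonal idempotents $e_\omega\in\End_K(F)\otimes\Sigma$ for $\omega\in\Omega$. They have sum $1$ and are permuted by $G_1$. With the notation of Lemma \ref{lem:spin}, let $\sigma^\omega$ be the representation of $H^\Omega$ on $L=(W^r)^{\otimes\Omega}$ which is $\sigma_1$ at $\omega$ and $\sigma_0$ elsewhere.

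Let $G_2=H^\Omega\rtimes G_1$ act on $L\otimes F\otimes\Sigma$ as follows. The group $G_1$ permutes the factors of $L$ and acts on $F$, while $h\in H^\Omega$ acts as $\sum_\omega\sigma^\omega(h)\otimes e_\omega$. The $\sigma^\omega$ are congruent modulo $m$, and the $e_\omega$ do not depend on $m$. So for large $m$ all these matrices have entries in $\Sigma_q$.

The $\sigma^\omega$ are absolutely irreducible and pairwise non-isomorphic. Hence a $KG_2$-endomorphism preserves the summands cut out by the $e_\omega$, and is induced from a $(G_0\times E)$-endomorphism of $\Sigma\boxtimes\rho$. It is thus right multiplication by an element of $\Sigma$. By the double centralizer theorem, $KG_2$ maps onto the full matrix algebra over $\Sigma$.

Finally, embed $G_2$ in $G_3=\mathrm{SL}_a(\F_p)$ with $a\ge5$, a group with trivial $H_1$ and $H_2$. Choose a group $H'$ of order prime to $p$ with a non-trivial absolutely irreducible representation $\sigma'$ over $W$. One can take $\Z/2$ for odd $p$, and $\Z/7\rtimes\Z/3$ for $p=2$. Then $G=(H')^{G_3/G_2}\rtimes G_3$ satisfies Hypothesis \ref{hyp:G}. Tensor our representation with $\sigma'$ on the factor indexed by the trivial coset, and induce from $(H')^{G_3/G_2}\rtimes G_2$ to $G$. As before, the endomorphism ring is unchanged, so surjectivity is preserved. \qed

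\section{Examples from curves}\label{s:curves}

In this section we prove Theorem \ref{thm:curves}. Part (a) is Theorem \ref{thm:main}(ii) with $B=S$, $d=1$ and $V=k$.

\begin{proof}[Proof of part $(b)$]
The conditions are necessary by Lemma \ref{lem:nec}. Suppose they hold. Choose a finitely generated $S$ with completion $R$, localized so that $S\subset R$. The quotient of $R$ by its $p$-power torsion is finite over $W$, so the same is true of $S$. If $S[1/p]=0$, apply (a) to $S[t]$.

Otherwise, a small multiple of a primitive element gives a map $O=W[z]/(f)\to S$, with $f$ monic and separable over $K$, whose cokernel is killed by a power of $p$. Choose $a\in O$ with $af'(z)=q$, a power of $p$. Let $O_1=W[x,t]/(f(x)-pq^2t)$, so that $O_1[1/p]=K[x]$. By Taylor's formula there is a homomorphism
$$\theta:O_1\to O[s],\qquad\theta(x)=z+pqas,\quad\theta(t)\equiv s\bmod p.$$
Both rings are flat and $\theta$ is bijective modulo $p$. It therefore induces a bijection $K[x]/O_1\to O[s][1/p]/O[s]$.

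Define a ring $S'$ by the exact sequence
$$0\to S'\to K[x]\oplus S[s]\to S[s][1/p]\to0,$$
that is, as a fibre product. Then $S'[1/p]=K[x]$ and $S'/p^m=S[s]/p^m$ for all $m$. For large $m$, the above bijection shows that $p^mS'$ lies in the image of $O_1$. So $S'$ is finitely generated. It has $R[[s]]$ as a completion, and (a) applies.
\end{proof}

For part (c), we may assume by Lemma \ref{lem:nec} that $R[1/p]$ is regular. Let $L$ be a finite extension of $K$ with ring of integers $\mathcal O$. The local ring $R_{\mathcal O}=R\otimes_W\mathcal O$ has reduced special fibre and regular generic fibre. So it is normal, and $R_L=R_{\mathcal O}[1/p]$ is a Dedekind domain.

\begin{lemma}\label{lem:points}
Suppose that $R=R(\Gamma,V)$ and that $L$ splits $\Gamma$. If $I$ is the kernel of a section $y:R_{\mathcal O}\to\mathcal O$, then the ideal class of $IR_L$ does not depend on $y$.
\end{lemma}

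\begin{proof}
Let $U$ be the versal lift, extended to $R_{\mathcal O}$, and let $U_y$ be its fibre at $y$. Remove a contractible summand from the cochain complex of $\Gamma$ in $\Hom_{\mathcal O}(U_y,U)$ so that it becomes minimal. It then begins with a map $\delta:R_{\mathcal O}^e\to R_{\mathcal O}^h$, where $e=\dim\End_{k\Gamma}(V)$.

The identity of $U_y$ is a cocycle modulo $I$. Lift it to $s\in R_{\mathcal O}^e$, and let $I'\subset I$ be generated by the coordinates of $\delta(s)$. Over $R_{\mathcal O}/I'$, the element $s$ identifies $U$ with a constant deformation. By bijectivity on tangent spaces, $R_{\mathcal O}/I'$ has zero tangent space relative to $\mathcal O$. Hence $I'=I$.

Write $U[1/p]=\bigoplus_\chi\chi\otimes E_\chi$, where $\chi$ runs over the irreducible representations and $E_\chi$ is projective of rank $m_\chi$ over $R_L$. The kernel of $\delta[1/p]$ is $\bigoplus E_\chi^{m_\chi}$. Comparing dimensions in (\ref{eq:framed}) gives $1+n^2-e=n^2-\sum m_\chi^2$. So the image $\mathcal L$ of $\delta[1/p]$ has rank one. It is a direct summand of $R_L^h$, since $H^1$ is torsion. As the coordinates of $\delta(s)\in\mathcal L$ generate $IR_L$, we obtain
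$$IR_L\cong\mathcal L^{-1}\cong\bigotimes_\chi(\det E_\chi)^{\otimes m_\chi}.$$
The right side does not involve $y$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:curves}.}
Let $\prod k_i[[x_i]]$ be the normalization of $R/pR$. Pinching $\coprod\mathbb P^1_{k_i}$ along the conductor gives a projective curve $C_0$, smooth outside one point $c$, whose completed local ring at $c$ is $R/pR$. Its arithmetic genus $g$ is the colength of $R/pR$ in its seminormalization.

For a reduced projective curve over a perfect field, the map from its deformations to those of its completed singularities is smooth \cite{Stacks}. Together with Grothendieck's existence theorem, this gives a flat projective lift $\mathcal C$ of $C_0$ over $W$ whose completed local ring at $c$ is $R$. The curve $\mathcal C_K$ is smooth and geometrically connected of genus $g$.

Suppose $g=0$. Since some $k_i=k$, there is a section of $\mathcal C$ through a point of $C_0-\{c\}$. So $\mathcal C_K\cong\mathbb P^1_K$, and part (a) applies to an affine neighbourhood of $c$ which misses this section.

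Conversely, suppose $R$ occurs. Let $P\subset\mathrm{Pic}(\mathcal C_{\overline K})$ consist of the classes which extend, over some $\mathcal O$, to line bundles of degree zero on each geometric component of $C_0$. Two points which specialize to the same geometric component of $C_0-\{c\}$ have the same class modulo $P$. If $y$ and $y'$ specialize to $c$, then by Lemma \ref{lem:points} the divisor $y-y'$ becomes Cartier after adding components of the special fibre. Its degrees on the components can be corrected by sections missing $c$. Hence $\mathrm{Pic}(\mathcal C_{\overline K})/P$ is finitely generated, and the divisible group $\mathrm{Pic}^0(\mathcal C_{\overline K})$ lies in $P$.

Let $\ell\ne p$ be a prime, and let $\mathcal L$ be a line bundle as above which represents an $\ell$-torsion class. Then $\mathcal L^\ell$ has a section which is non-zero on the special fibre. That fibre is reduced and connected and all degrees are zero, so the section trivializes $\mathcal L^\ell$. The group $\mathrm{Pic}^0(C_0)$ is unipotent, and lifts of line bundles along small extensions form torsors under vector spaces of characteristic $p$. So $\mathcal L$ is trivial. Thus the Jacobian of $\mathcal C_{\overline K}$ has no $\ell$-torsion, and $g=0$. \qed

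\section{A model of the plane which does not occur}\label{s:plane}

We now prove Theorem \ref{thm:plane}. The ring $\tilde R=W[[x,y]]$ occurs, by Theorem \ref{thm:main} with $B=W\langle x,y\rangle$ and $V=k$. Suppose that some $R[[t_1,\dots,t_m]]$ occurs. By (\ref{eq:framed}), the corresponding ring $R^\square$ is a power series ring over $R$. Setting its variables equal to zero gives $\rho:\Gamma\to\GL_n(R)\subset\GL_n(\tilde R)$.

\begin{lemma}\label{lem:H2}
For the conjugation action through $\rho$, one has $H^2(\Gamma,\Mat_n(\tilde R))=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the module of continuous differentials of $R^\square$ over $W$, extended to $\tilde R$. Then $Z^1(\Gamma,\Mat_n(E))=\Hom_{\tilde R}(\Omega,E)$ for finitely generated $\tilde R$-modules $E$. The finite map $\mathrm{Spec}\,\tilde R\to\mathrm{Spec}\,R$ is an isomorphism outside the closed point. So $\Omega$ maps to a free module with kernel and cokernel of finite length. Since $\tilde R$ has depth $3$, it follows that $\Ext^1_{\tilde R}(\Omega,\tilde R)=0$. Thus every $1$-cocycle modulo $\#\Gamma$ lifts to $\Mat_n(\tilde R)$. Multiplication by $\#\Gamma$ on $H^2(\Gamma,\Mat_n(\tilde R))$ is therefore both injective and zero.
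\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:plane}.}
Let $\mathcal N=W\langle\!\langle x,y\rangle\!\rangle$. Let $F^j$ be the closed ideal generated by products which involve at least $j$ commutator brackets in all. Then $\mathcal N/F^1=\tilde R$ and $[\mathcal N,F^j]\subset F^{j+1}$. By the Poincar\'e--Birkhoff--Witt theorem for the free Lie algebra over $W$, each $F^j/F^{j+1}$ is a finitely generated free $\tilde R$-module (compare \cite{Ka}). By Lemma \ref{lem:H2}, $\rho$ therefore lifts step by step to $\GL_n(\mathcal N/F^4)$.

Reduce this lift modulo $p$ and modulo terms of degree $\ge5$, which kills $F^4$. The entries have no terms of degree one, because their images in $\tilde R$ lie in $R$. The elements without such terms form a subalgebra. Divide it by the span of the commutators of elements of degree two. The result is a commutative Artinian ring
$$A=k\oplus A_2\oplus A_3\oplus A_4,\qquad A_4=\mathrm{Sym}^2(A_2),$$
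where $A_2$ has basis $x^2,xy,yx,y^2$.

The representation $\Gamma\to\GL_n(A)$ is classified by a homomorphism $R^\square\to A$. Its restriction to $R$ lifts the natural map $R\to k[x,y]/(x,y)^5$. So the images of $x^2,xy,y^2\in R$ have linearly independent leading terms $a,b,c\in A_2$. The relation $(xy)^2=x^2y^2$ in $R$ now gives $b^2=ac$ in $\mathrm{Sym}^2(A_2)$, which is a contradiction. \qed

\end{document}
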